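# The Ramsey multiplicity of a triangle versus a large clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moss and Noel introduced the balanced Ramsey multiplicity constant $c(H_1,H_2)$ and asked for sharp asymptotic bounds on $c(K_3,K_k)$. We prove that
$$c(K_3,K_k)=\left(\frac{2\log k+O((\log\log k)^2)}{k}\right)^{k}.$$
The same formula holds with $K_3$ replaced by any fixed 3-colourable graph containing a triangle. It also holds for the minimum density of independent $k$-sets in triangle-free graphs, a quantity introduced by Erdős in 1962.

## 1. Introduction

Logarithms are natural, and $t(H,G)$ is the homomorphism density of $H$ in $G$. For $\lambda\in[0,2]$, Moss and Noel [11] define
$$c_\lambda(H_1,H_2)=\liminf_{v(G)\to\infty}\big[\lambda\,t(H_1,G)+(2-\lambda)\,t(H_2,\overline G)\big],\qquad c(H_1,H_2)=\max_{\lambda}c_\lambda(H_1,H_2).$$
They prove a duality theorem and determine $c(H_1,H_2)$ for pairs of Sidorenko graphs and for three further pairs of small graphs. They then pose the multiplicity analogue of the $r(3,k)$ problem [11, Section 6]: *prove sharp bounds on the asymptotics of $c(K_3,K_k)$ as $k\to\infty$.* We answer this by determining $c(K_3,K_k)^{1/k}$ asymptotically, including the leading constant.

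Call a tuple of vertices *independent* if no two of its entries are adjacent; repetitions are allowed. Let $I_k(G)$ be the probability that a uniformly random $k$-tuple of vertices of $G$ is independent. It differs from $t(K_k,\overline G)$ by at most $k^2/v(G)$. Both $I_k(G)$ and $t(H,G)$ are invariant under balanced blow-ups, so
$$c_\lambda(H,K_k)=\inf_G\big[\lambda\,t(H,G)+(2-\lambda)I_k(G)\big].\tag{1}$$
We also consider the quantity studied by Erdős [8],
$$g_k=\inf\{I_k(G): G\text{ is triangle-free}\}.$$
By (1), $c(H,K_k)\le 2g_k$ whenever $H$ contains a triangle.

### Previous results

Parczyk, Pokutta, Spiegel and Szabó [13] determined $c_1(K_3,K_4)$ and $c_1(K_3,K_5)$. Erdős conjectured that $g_k=2^{1-k}$, which Nikiforov [12] disproved. The value of $g_k$ is known for $k\le 8$ by work of Goodman [9], Das, Huang, Ma, Naves and Sudakov [6], Pikhurko and Vaughan [14], and Bodnár and Pikhurko [3].

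For large $k$, the general bounds in [11] give only
$$k^{-(2+o(1))k}\le c(K_3,K_k)\le k^{-6+o(1)}.$$
Work on Ramsey numbers gives more.

* Shearer's theorem [16], applied to a random sample of vertices and combined with the independence of neighbourhoods, gives $g_k^{1/k}\ge(1-o(1))(\log k)/k$.
* Alon and Rödl's count of independent sets in pseudorandom triangle-free graphs [1] gives $g_k^{1/k}=O((\log k)^2/k)$.
* Hefty, Horn, King and Pfender [10], building on Campos, Jenssen, Michelen and Sahasrabudhe [5], proved $r(3,k)\ge(\frac12-o(1))k^2/\log k$.
* Andrades, Campos and Morris [2] combined the construction of [10] with the method of [1] to determine $r(3,\dots,3,k)$ up to a constant factor.

The estimate $g_k^{1/k}=O((\log k)/k)$ is the counting counterpart of the theorem in [2], so we do not claim this order of magnitude as new. Our contribution is the sharp constant, in both directions.

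### New results

**Theorem 1.** *There is an absolute constant $C$ with the following property. Fix $\lambda\in(0,2)$ and a 3-colourable graph $H$ containing a triangle. For all sufficiently large $k$, each of the numbers $x=c(H,K_k)$, $x=c_\lambda(H,K_k)$ and $x=g_k$ satisfies*
$$2\log k-2\log\log k-2\ \le\ k\,x^{1/k}\ \le\ 2\log k+C(\log\log k)^2 .$$

Besides $K_3$, this covers the diamond and moth graphs studied in [11]. For $r(3,k)$ itself, the best bounds [10, 16] differ by a factor of two. Theorem 1 closes the corresponding gap for the multiplicity problem.

The lower bound rests on an inequality with no error term. It says that a triangle-free graph has at least the density of independent $k$-tuples that a large random graph of the same edge density has.

**Theorem 2.** *If $G$ is triangle-free and $d=t(K_2,G)$, then $I_k(G)\ge(1-d)^{\binom k2}$ for every $k\ge2$.*

Related bounds of Davies, Jenssen, Perkins and Roberts [7] and of Buys, van den Heuvel and Kang [4] concern weighted sums over independent sets of all sizes. Here we need control of one prescribed size.

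For the upper bound we use the two-layer construction of [10], with different parameters and a simpler deletion rule. We count its independent tuples to within a factor $e^{o(k)}$. This count also gives an explicit constant in the lower bound of [2].

**Corollary 3.** *For every fixed $\ell\ge1$,*
$$r(\underbrace{3,\dots,3}_{\ell},k)\ge(1-o(1))\frac{k^{\ell+1}}{(2\log k)^{\ell}}.$$

The case $\ell=1$ is the theorem of [10]. For $\ell=2$ we get $r(3,3,k)\ge(\frac14-o(1))k^3/(\log k)^2$.

The proofs are self-contained apart from standard binomial tail bounds.

## 2. The lower bound

### Proof of Theorem 2

We induct by deleting a neighbourhood, in the spirit of [16] and [4], after first optimizing over vertex weights.

For $w\in[0,\infty)^{V(G)}$, let $P_j(w)$ be the sum of $w_{v_1}\cdots w_{v_j}$ over all independent $j$-tuples. We prove that
$$P_k(w)\ge P_2(w)^{\binom k2}\tag{2}$$
for every triangle-free $G$ and every probability vector $w$. Uniform weights then give the theorem.

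The case $k=2$ is trivial, so let $k\ge3$. Constant tuples are independent, so every $P_j$ is positive on the probability simplex. Choose a probability vector $w$ minimizing $P_k/P_2^{\binom k2}$. It suffices to prove (2) for this $w$. After deleting vertices of weight zero, we may assume that all weights are positive.

Let $w^v$ be obtained from $w$ by setting the weights on $N(v)$ to zero. Put
$$q=P_2(w),\qquad d=1-q,\qquad d_v=\sum_{u\in N(v)}w_u,\qquad m_v=P_1(w^v)=1-d_v>0 .$$
We have $\partial P_j/\partial w_v=jP_{j-1}(w^v)$. The Lagrange condition for $\log P_k-\binom k2\log P_2$ therefore says that
$$\frac{P_{k-1}(w^v)}{P_k(w)}-(k-1)\frac{m_v}{q}$$
does not depend on $v$. Averaging with the weights $w_v$ shows that its value is $1-(k-1)$. By Bernoulli's inequality, every vertex $v$ satisfies
$$P_{k-1}(w^v)=P_k(w)\Big(1+(k-1)\big(\tfrac{m_v}{q}-1\big)\Big)\le P_k(w)\Big(\frac{m_v}{q}\Big)^{k-1}.\tag{3}$$

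Let $\sigma=\sum_v w_vd_v^2$. Since $\sum_v w_vd_v=d$, we have $\sigma\ge d^2$. As $G$ is triangle-free, inclusion–exclusion gives $P_3(w)=1-3d+3\sigma$. Hence
$$\sum_v w_v\big(P_2(w^v)-qm_v^2\big)=(1-3d+3\sigma)-(1-d)(1-2d+\sigma)=2(\sigma-d^2)+d\sigma\ge0 .$$
So some $v$ has $P_2(w^v)\ge qm_v^2$. The induction hypothesis, applied to $w^v/m_v$, gives
$$P_{k-1}(w^v)\ge m_v^{k-1}q^{\binom{k-1}2}.$$
Together with (3), this yields $P_k(w)\ge q^{k-1+\binom{k-1}2}=q^{\binom k2}$. ∎

### Proof of the lower bounds in Theorem 1

Put $\delta_k=(2\log k-2\log\log k-\frac32)/k$. Since $e^{3/4}>2$, for large $k$ we have
$$(1-\delta_k)^{(k-1)/2}=(e^{3/4}+o(1))\frac{\log k}{k}\ge\delta_k .$$
Let $G$ be triangle-free with edge density $d$. If $d\le\delta_k$, Theorem 2 gives $I_k(G)\ge\delta_k^k$. If $d>\delta_k$, some neighbourhood is an independent set containing at least a $\delta_k$ fraction of the vertices, and again $I_k(G)\ge\delta_k^k$. Thus
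$$g_k\ge\delta_k^k,\tag{4}$$
which proves the lower bound for $g_k$.

Now let $h=v(H)$ and $m=18h^3$. We claim that, for large $k$, every graph $G$ satisfies
$$\max\{t(H,G),I_k(G)\}\ge\tfrac12\,\delta_{k+m}^{k+m}.\tag{5}$$
The right side is $k^{-(1+o(1))k}$, so we may assume that $t(H,G)\le k^{-k/2}$.

Since $H\subseteq K_{h,h,h}$, applying Jensen's inequality once for each vertex class gives
$$t(H,G)\ge t(K_{h,h,h},G)\ge t(K_3,G)^{h^3}.$$
With $n=\lfloor k^{k/(6h^3)}\rfloor$, it follows that $\binom n3t(K_3,G)\le\frac16$.

Sample vertices $v_1,\dots,v_n$ of $G$ uniformly and independently. Let $G'$ be the graph on $[n]$ in which $ij$ is an edge when $v_iv_j\in E(G)$. It is triangle-free with probability at least $\frac56$, so $\mathbb E\,I_{k+m}(G')\ge\frac56g_{k+m}$.

A random $(k+m)$-tuple from $[n]$ has fewer than $k$ distinct entries with probability at most
$$\binom{k+m}{m}\Big(\frac{k+m}{n}\Big)^m\le k^{-2k}.$$
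Any fixed tuple with at least $k$ distinct entries is independent in $G'$ with probability at most $I_k(G)$. Therefore $I_k(G)\ge\frac56g_{k+m}-k^{-2k}$, and (4) gives (5).

By (1) and (5),
$$c(H,K_k)\ge c_\lambda(H,K_k)\ge\tfrac12\min\{\lambda,2-\lambda\}\,\delta_{k+m}^{k+m}.$$
The $k$th root of the right side is $\delta_k(1+O((\log k)/k))=\delta_k+o(1/k)$. This proves the remaining lower bounds. ∎

## 3. The upper bound

Throughout this section $k$ is large and implicit constants are absolute. Put
$$L=\log k,\qquad p=\frac Lk,\qquad \eta=\frac{(\log L)^2}{L}.$$
Given a family $\mathcal S$ of vertex sets and a $k$-tuple $\xi$ of vertices, define the *defect*
$$\operatorname{def}(\xi)=\min_{S\in\mathcal S}|\{i:\xi_i\notin S\}|.$$

**Proposition 4.** *There are a triangle-free graph $\Gamma$ and a family $\mathcal S$ of at most $k^4$ subsets of $V(\Gamma)$, each of size at most $2(1+1/L)p\,v(\Gamma)$, such that a uniformly random $\xi\in V(\Gamma)^k$ satisfies*
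$$\mathbb E\Big[\mathbf 1_{\{\xi\text{ independent}\}}(\log L)^{\operatorname{def}(\xi)}\Big]\le(2p)^ke^{O(\eta k)}.$$

In particular, $g_k\le I_k(\Gamma)\le(2p)^ke^{O(\eta k)}$. Each number $x$ in Theorem 1 is at most $2g_k$, so
$$k\,x^{1/k}\le2Le^{O(\eta)}=2L+O((\log L)^2).$$
Thus Proposition 4 completes the proof of Theorem 1. The defect is needed only for Corollary 3.

### 3.1 The construction

Set
$$n=\lceil k^2/L^8\rceil,\qquad V=[n],\qquad \Delta=(1+1/L)pn,\qquad\gamma=p^2n,\qquad s=\lceil L^3\rceil .$$
Then $\Delta\sim k/L^7$ and $\gamma\sim L^{-6}$. Let $\mathbf G=(G_1,G_2)$ consist of two independent copies of $G(n,p)$ on $V$.

Call two vertices of a graph *linked* if they are equal or have a common neighbour. A pair of points $(x,y),(x',y')\in V^2$ is *open* if $x,x'$ are not linked in $G_1$ and $y,y'$ are not linked in $G_2$. Define $\Gamma$ on $V^2$ by joining $(x,y)$ to $(x',y')$ when the pair is open and
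$$xx'\in E(G_1)\quad\text{or}\quad yy'\in E(G_2).$$

The graph $\Gamma$ is triangle-free. Indeed, two edges of a triangle would come from the same $G_c$, and then the third pair would not be open.

Let $\mathcal S$ consist of the sets
$$S_{a,b}=(N_{G_1}(a)\times V)\cup(V\times N_{G_2}(b)),\qquad a,b\in V .$$

Call a graph on $V$ *good* if it has the following two properties.

* **(G1)** Its maximum degree is at most $\Delta$.
* **(G2)** For every $T\subseteq V$ with $|T|\le s$, at most $L|T|$ vertices have two or more neighbours in $T$.

By (G2), two distinct vertices of a good graph have at most $2L$ common neighbours. Call $\mathbf G$ good if both its graphs are good. In that case $\mathcal S$ meets the size requirements of Proposition 4.

**Lemma 5.** *$\mathbf G$ is good with probability $1-o(1)$.*

*Proof.* By Chernoff's bound, (G1) fails in $G(n,p)$ with probability at most $n\exp(-pn/(3L^2))=o(1)$.

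Fix $T$ of size $t$, where $1\le t\le s$. Each vertex outside $T$ has two or more neighbours in $T$ with probability at most $t^2p^2$, and these events are independent. If (G2) fails for $T$, at least $(L-1)t$ of them occur. This has probability at most
$$\Big(\frac{e\gamma t}{L-1}\Big)^{(L-1)t}\le L^{-(L-1)t}.$$
There are at most $n^t\le e^{2Lt}$ choices of $T$. Summing over $t$ gives $o(1)$. ∎

### 3.2 Open pairs behave almost independently

Write a $k$-tuple of vertices of $\Gamma$ as $(x,y)$ with $x,y\in V^k$. Call $ij$ open if the pair $(x_i,y_i),(x_j,y_j)$ is open.

View $\mathbf G$ as a $p$-random subset of $\{1,2\}\times\binom V2$, whose elements we call *slots*. For fixed $(x,y)$, let $\Pi(\mathbf G)$ be the set of all slots $(1,\{x_i,x_j\})$ and $(2,\{y_i,y_j\})$ with $ij$ open. Then:

* the tuple is independent in $\Gamma$ if and only if $\mathbf G\cap\Pi(\mathbf G)=\emptyset$;
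* adding slots to $\mathbf G$ can only shrink $\Pi(\mathbf G)$;
* $|\Pi(\emptyset)|\le k^2$.

The set $\Pi(\mathbf G)$ depends on $\mathbf G$. The next lemma shows that this dependence costs little.

**Lemma 6.** *For every fixed $(x,y)$ and every real $M$,*
$$\mathbb P\big(\mathbf G\text{ is good},\ (x,y)\text{ is independent},\ |\Pi(\mathbf G)|\ge M\big)\le e^{-pM+O(k/L)}.$$

*Proof.* Let $\mathcal G$ be the set of good outcomes $G$ with $G\cap\Pi(G)=\emptyset$. Write $\mathbb P(G)$ for the probability of the outcome $G$. Since $(1-p)^{-1}\ge e^p$, it suffices to prove
$$\sum_{G\in\mathcal G}\mathbb P(G)(1-p)^{-|\Pi(G)|}\le e^{O(k/L)}.\tag{6}$$
We add random slots to $G$ and show that $G$ can almost be recovered from the result.

Fix $G\in\mathcal G$, and let $J$ be a $p$-random subset of $\Pi(G)$. Call a slot of $J$ *lost* if it does not belong to $\Pi(G\cup J)$.

Given a slot $e\in\Pi(G)$, fix a pair $ij$ that is open in $G$ and gives rise to $e$. If $e$ is lost, then $G\cup J$ contains a path $x_ivx_j$ in the first layer or a path $y_ivy_j$ in the second. This path uses at least one slot of $J$, and it does not use $e$. In each layer there are at most $n$ possible paths, and at most $2\Delta$ of them have one edge in $G$. Therefore
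$$\mathbb P(e\text{ is lost}\mid e\in J)\le2(2\Delta p+np^2)\le7\gamma .$$
The expected number of lost slots is thus at most $7\gamma pk^2=O(k/L^5)$. Call $(G,J)$ *admissible* if at most $k/L^2$ slots are lost. By Markov's inequality, this has probability at least $\frac12$.

Since $J$ is disjoint from $G$,
$$\mathbb P(G)(1-p)^{-|\Pi(G)|}\cdot p^{|J|}(1-p)^{|\Pi(G)|-|J|}=\mathbb P(G\cup J).$$
Hence the left side of (6) is at most
$$2\sum_{(G,J)\text{ admissible}}\mathbb P(G\cup J).$$

Put $G'=G\cup J$. Since $\Pi(G')\subseteq\Pi(G)$ is disjoint from $G$, the set $G'\cap\Pi(G')$ consists exactly of the slots of $J$ that are not lost. So $(G,J)$ is determined by $G'$ and the set of lost slots, which is a subset of $\Pi(\emptyset)$. Each $G'$ therefore arises from at most $(k^2+1)^{k/L^2}=e^{O(k/L)}$ admissible pairs. This proves (6). ∎

### 3.3 The structure of linked pairs

Once a few exceptional values are removed, almost all linked pairs in a tuple lie in a small number of disjoint neighbourhoods.

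**Lemma 7.** *Let $G$ be a good graph on $V$ and let $x\in V^k$. There are sets $X,A\subseteq V$ with $|X|\le2L^8$ and $|A|\le4s$ such that:*

1. *every vertex outside $X$ has at most one neighbour in $A$;*
2. *there are at most $3k^2/L^2$ pairs $i<j$ for which $x_i,x_j$ lie outside $X$ and are either equal or have a common neighbour outside $A$.*

*Proof.* Let $X_0$ be the set of vertices occurring more than $k/L^8$ times in $x$, so $|X_0|\le L^8$. Define a measure $\mu$ by $\mu(u)=|\{i:x_i=u\}|/k$ for $u\notin X_0$, and $\mu(u)=0$ for $u\in X_0$. It has total mass at most $1$, and each atom is at most $L^{-8}$. Put
$$A=\{v:\mu(N(v))>1/(2s)\}.$$
If $A$ contained $4s$ vertices, the union of their neighbourhoods would have measure at least
$$2-\binom{4s}2\cdot2L\cdot L^{-8}=2-O(1/L)>1 .$$
So $|A|<4s$. Let $X$ consist of $X_0$ and all vertices with two or more neighbours in $A$. Then $|X|\le L^8+\binom{4s}2\cdot2L\le2L^8$, and part 1 holds.

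For $v\notin A$, let $\pi_v=\sum\mu(u)\mu(u')$, summed over ordered pairs of distinct $u,u'\in N(v)$. Draw $i_1,\dots,i_s\in[k]$ uniformly and independently, and set $T=\{x_{i_1},\dots,x_{i_s}\}\setminus X_0$. The probability that exactly two draws give values in $N(v)\setminus X_0$, and that these values differ, is
$$\binom s2\pi_v\big(1-\mu(N(v))\big)^{s-2}\ge\frac12\binom s2\pi_v .$$
In this event $v$ has two neighbours in $T$. By (G2), there are never more than $Ls$ such vertices. Taking expectations gives $\sum_{v\notin A}\pi_v\le4L/(s-1)$.

The number of pairs in part 2 is therefore at most
$$\frac{k^2}2\Big(\sum_u\mu(u)^2+\sum_{v\notin A}\pi_v\Big)\le\frac{k^2}2\Big(L^{-8}+\frac{4L}{s-1}\Big)\le\frac{3k^2}{L^2}.\qquad∎$$

### 3.4 Types

Let $\mathbf G$ be good and let $x,y\in V^k$. Apply Lemma 7 to $(G_1,x)$ to obtain $X,A$, and to $(G_2,y)$ to obtain $Y,B$.

Call an index $i$ *$x$-heavy* if $x_i\in X$. Call it *$x$-free* if
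$$x_i\notin X\cup N_{G_1}(A)\cup\{x_1,\dots,x_{i-1}\},$$
where $N_{G_1}(A)=\bigcup_{a\in A}N_{G_1}(a)$. Define $y$-heavy and $y$-free in the same way. For $a\in A$, put
$$Q_a=\{i: i\text{ is }y\text{-free and }x_i\in N_{G_1}(a)\setminus X\}.$$
Choose $a^*\in A$ maximizing $|Q_a|$, breaking ties by a fixed rule. Call $i$ *$x$-main* if $x_i\in N_{G_1}(a^*)\setminus X$. If $A$ is empty, no index is $x$-main. An index that is not $x$-heavy, $x$-free or $x$-main is *$x$-minor*. Define $b^*\in B$, $y$-main and $y$-minor symmetrically.

Each index now has one of 16 pairs of labels. The sequence $\tau$ of these $k$ pairs is the *type* of $(\mathbf G,x,y)$. It determines the following partition of $[k]$.

| Class | ($x$-label, $y$-label) | Size |
|---|---|---|
| $F$ | (free, free) | $fk$ |
| $R_1$ | (main, free) | $r_1k$ |
| $R_2$ | (free, main) | $r_2k$ |
| $U_1$ | (minor, free) | $u_1k$ |
| $U_2$ | (free, minor) | $u_2k$ |
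| $Z$ | all other pairs | $zk$ |

Put $u=u_1+u_2$ and $\theta=u+z$.

**Lemma 8.** *If $\mathbf G$ is good and $(\mathbf G,x,y)$ has type $\tau$, then*
$$|\Pi(\mathbf G)|\ge M_\tau:=k^2\Big(f(1-z)+\frac{u^2}4-\frac{14}{L^2}\Big).$$

*Proof.* Let $Q=F\cup R_1\cup U_1$. Its indices are $y$-free, so they have distinct $y$-values. Distinct open pairs in $Q$ therefore give distinct second-layer slots of $\Pi(\mathbf G)$.

For $i\in Q$ we have $y_i\notin Y\cup N_{G_2}(B)$ and $x_i\notin X$. By Lemma 7, at most $3k^2/L^2$ pairs in $Q$ have linked $y$-values. Also by Lemma 7, all but $3k^2/L^2$ of the pairs in $Q$ with linked $x$-values lie inside some $Q_a$.

The sets $Q_a$ are disjoint subsets of $R_1\cup U_1$, and each has size at most $|Q_{a^*}|=|R_1|$. Together they contain at most $r_1(r_1+u_1)k^2/2$ pairs. Hence the number of second-layer slots, divided by $k^2$, is at least
$$\frac{(f+r_1+u_1)^2}2-\frac{r_1(r_1+u_1)}2-\frac7{L^2}\ \ge\ \frac{f^2}2+f(r_1+u_1)+\frac{u_1^2}2-\frac7{L^2}.$$
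Add the symmetric bound for the first layer. The result follows from $f+r_1+r_2+u=1-z$ and $u_1^2+u_2^2\ge u^2/2$. ∎

**Lemma 9.** *For each type $\tau$ there is a set $\mathcal E_\tau\subseteq V^k\times V^k$, not depending on $\mathbf G$, that contains every $(x,y)$ having type $\tau$ for some good $\mathbf G$, and that satisfies*
$$\frac{|\mathcal E_\tau|}{n^{2k}}\le e^{O(k/L)}\,p^{(1-f)k}L^{17\theta k}e^{-Lzk}.$$

*Proof.* Let $\mathcal E_\tau$ consist of the tuples satisfying the following condition on $x$ and the corresponding condition on $y$. There exist sets $T_0,T_1,T_2\subseteq V$, of sizes at most $2L^8$, $\Delta$ and $4s\Delta$ respectively, such that

* $x_i\in T_0$ whenever $\tau$ labels $i$ as $x$-heavy;
* $x_i\in T_1$ whenever $\tau$ labels $i$ as $x$-main;
* $x_i\in T_2\cup\{x_1,\dots,x_{i-1}\}$ whenever $\tau$ labels $i$ as $x$-minor.

For a tuple of type $\tau$, the sets $X$, $N_{G_1}(a^*)$ and $N_{G_1}(A)$ witness this condition (take $T_1=\emptyset$ if $A=\emptyset$).

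The number of choices for the six sets is $\exp(O(s\Delta\log n))=e^{O(k/L^3)}$. Fix them, and reveal the coordinates of a uniformly random $(x,y)$ in order. Given the earlier coordinates, the probability of meeting a condition is at most

* $2L^8/n\le L^{16}p^2$ for a heavy label;
* $\Delta/n=(1+1/L)p$ for a main label;
* $(4s\Delta+k)/n\le2k/n\le L^8p$ for a minor label.

An index in $Z$ has a heavy label or two labels from {main, minor}. It therefore contributes a factor at most $L^{16}p^2=pL^{17}e^{-L}$. An index in $U_1\cup U_2$ contributes at most $pL^{17}$, and one in $R_1\cup R_2$ contributes at most $pe^{1/L}$. Multiplying these factors proves the bound. ∎

### 3.5 Proof of Proposition 4

Choose $(x,y)$ uniformly and independently of $\mathbf G$. Let $\rho_\tau$ be the probability that $\mathbf G$ is good, the tuple is independent in $\Gamma$, and the type is $\tau$.

Apply Lemma 6 with $M=M_\tau$ to each member of $\mathcal E_\tau$. Since $pk^2=Lk$, Lemmas 8 and 9 give
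$$\rho_\tau\le e^{O(k/L)}p^{(1-f)k}L^{17\theta k}\exp\Big(-Lk\big(z+f(1-z)+\tfrac14u^2\big)\Big).$$
Now $p^{-fk}e^{-Lfk}=L^{-fk}$. Also $1-f\ge z+u$, so
$$z(1-f)+\tfrac14u^2\ge z(z+u)+\tfrac14u^2\ge\tfrac14\theta^2 .$$
It follows that
$$\rho_\tau\le e^{O(k/L)}p^kL^{-(f+\theta)k}\exp\Big(k\big(18\theta\log L-\tfrac14L\theta^2\big)\Big).$$
The maximum of $18\theta\log L-\frac14L\theta^2$ over real $\theta$ is $324\eta$. Thus
$$\rho_\tau\le e^{O(\eta k)}p^kL^{-(f+\theta)k}.\tag{7}$$

Every index in $R_1\cup R_2$ has $(x_i,y_i)\in S_{a^*,b^*}$, where $a^*$ or $b^*$ is taken arbitrarily if $A$ or $B$ is empty. So the defect is at most $k-|R_1\cup R_2|=(f+\theta)k$.

Exactly two of the 16 label pairs put an index in $R_1\cup R_2$. Summing over all types and using (7), we get
$$\begin{aligned}
\mathbb E\Big[\mathbf 1_{\{\mathbf G\text{ good}\}}\mathbf 1_{\{(x,y)\text{ independent}\}}(\log L)^{\operatorname{def}(x,y)}\Big]
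&\le e^{O(\eta k)}p^k\sum_\tau\Big(\frac{\log L}L\Big)^{(f+\theta)k}\\
&\le e^{O(\eta k)}p^k\Big(2+\frac{14\log L}L\Big)^k\\
&\le(2p)^ke^{O(\eta k)}.
\end{aligned}$$
By Lemma 5, $\mathbf G$ is good with probability at least $\frac12$. Hence for some good $\mathbf G$, the expectation over $(x,y)$ alone is at most twice this bound. This proves Proposition 4, and with it Theorem 1. ∎

## 4. Proof of Corollary 3

We use the random overlay method of Alon and Rödl [1]. Its connection with Erdős's problem was made explicit by Sawin [15].

Fix $\varepsilon\in(0,\frac12)$. Take $\Gamma$ and $\mathcal S$ from Proposition 4, and put
$$m=\lfloor(1-2\varepsilon)k/(2p)^\ell\rfloor.$$
Choose independent uniformly random maps $\phi_1,\dots,\phi_\ell:[m]\to V(\Gamma)$. Give a pair $ij$ the least colour $c$ such that $\phi_c(i)\phi_c(j)\in E(\Gamma)$, and give it colour $\ell+1$ if there is no such $c$. The first $\ell$ colour classes are triangle-free.

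For $S_1,\dots,S_\ell\in\mathcal S$, the number of $i\in[m]$ with $\phi_c(i)\in S_c$ for all $c$ is binomial, with mean at most $(1-2\varepsilon+o(1))k$. There are at most $k^{4\ell}$ choices of these sets. By Chernoff's bound, with probability $1-o(1)$ all these counts are at most $(1-\varepsilon)k$. In that event every $k$-set $K\subseteq[m]$, listed in increasing order, satisfies
$$\sum_{c=1}^\ell\operatorname{def}(\phi_c(K))\ge\varepsilon k.\tag{8}$$

If $K$ is a clique of colour $\ell+1$, then each tuple $\phi_c(K)$ is independent in $\Gamma$. By Proposition 4 and the independence of the maps, the expected number of such cliques satisfying (8) is at most
$$\binom mk(\log L)^{-\varepsilon k}(2p)^{\ell k}e^{o(k)}\le\big(e^{1+o(1)}(\log L)^{-\varepsilon}\big)^k=o(1).$$
So some colouring has no triangle in any of the first $\ell$ colours and no $K_k$ in the last. Hence $r(3,\dots,3,k)>m$. Since $p=(\log k)/k$ and $\varepsilon$ was arbitrary, the corollary follows. ∎

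## References

1. N. Alon and V. Rödl, Sharp bounds for some multicolor Ramsey numbers, *Combinatorica* 25 (2005), 125–141.
2. B. Andrades, M. Campos and R. Morris, On the multicolour Ramsey numbers $R(3,3,k)$, arXiv:2609.28455.
3. L. Bodnár and O. Pikhurko, On problems of Erdős and Baumann–Briggs on minimising the density of $s$-cliques in graphs with forbidden subgraphs, arXiv:2602.17412.
4. P. Buys, J. van den Heuvel and R. J. Kang, Triangle-free graphs with the fewest independent sets, arXiv:2503.10002.
5. M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, A new lower bound for the Ramsey numbers $R(3,k)$, arXiv:2505.13371.
6. S. Das, H. Huang, J. Ma, H. Naves and B. Sudakov, A problem of Erdős on the minimum number of $k$-cliques, *J. Combin. Theory Ser. B* 103 (2013), 344–373.
7. E. Davies, M. Jenssen, W. Perkins and B. Roberts, On the average size of independent sets in triangle-free graphs, *Proc. Amer. Math. Soc.* 146 (2018), 111–124.
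8. P. Erdős, On the number of complete subgraphs contained in certain graphs, *Magyar Tud. Akad. Mat. Kutató Int. Közl.* 7 (1962), 459–464.
9. A. W. Goodman, On sets of acquaintances and strangers at any party, *Amer. Math. Monthly* 66 (1959), 778–783.
10. Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv:2510.19718.
11. E. Moss and J. A. Noel, Off-diagonal Ramsey multiplicity, arXiv:2306.17388.
12. V. Nikiforov, On the minimum number of $k$-cliques in graphs with restricted independence number, *Combin. Probab. Comput.* 10 (2001), 361–366.
13. O. Parczyk, S. Pokutta, C. Spiegel and T. Szabó, New Ramsey multiplicity bounds and search heuristics, arXiv:2206.04036.
14. O. Pikhurko and E. R. Vaughan, Minimum number of $k$-cliques in graphs with bounded independence number, *Combin. Probab. Comput.* 22 (2013), 910–934.
15. W. Sawin, An improved lower bound for multicolor Ramsey numbers and a problem of Erdős, arXiv:2105.08850.
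16. J. B. Shearer, A note on the independence number of triangle-free graphs, *Discrete Math.* 46 (1983), 83–87.
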